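# Calabi–Yau threefolds fibred by lattice polarized K3 surfaces of rank 19: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to birational equivalence, the Calabi–Yau threefolds fibred non-isotrivially by K3 surfaces polarized by an arbitrary lattice of rank 19. Exactly 104 transcendental lattices occur, and each occurs on a smooth projective Calabi–Yau threefold. For 41 of them the moduli curve is a compact Shimura curve. Exactly 38 occur on non-rigid smooth threefolds.

## 1. Introduction

We work over $\mathbb C$. As in [2], a *Calabi–Yau threefold* is a projective threefold $X$ with $\mathbb Q$-factorial terminal singularities, $K_X\sim0$ and $H^1(\mathcal O_X)=0$. Any K3 fibration on $X$ has base $\mathbb P^1$.

A K3 fibration is *lattice polarized of rank $\rho$* if the Néron–Severi lattice $L$ of a very general fibre has rank $\rho$ and monodromy acts trivially on it. It has *type $T$* if moreover $\rho=19$, it is not isotrivial, and $L^\perp\cong T$. Thus $T$ is an even lattice of signature $(2,1)$, and it determines $L$.

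### Previous results

The existing classifications concern the lattices $M_n=U\oplus E_8^2\oplus(-2n)$.

* Doran, Harder, Novoseltsev and Thompson treated $M_2$ in [1].
* In [2] they proved that $M_n$ can occur only for $n\le17$ or $n=19,23$, and on a non-rigid threefold only for $n\le9$ or $n=11$. They also studied the possible maps to moduli and constructed explicit, possibly singular, models.
* Kooistra and Thompson [3] treated $M_1$.

Engel, Filipazzi, Greer, Mauri and Svaldi [4] proved that fibred Calabi–Yau threefolds are bounded. Their theorem does not give a list of lattices.

### New results

We remove the restriction on the lattice.

**Theorem A.** *For an even lattice $T$ of signature $(2,1)$, the following are equivalent.*

1. *Some Calabi–Yau threefold has a fibration of type $T$.*
2. *Some smooth Calabi–Yau threefold has a fibration of type $T$.*
3. *$T$ is one of the 104 lattices in Tables 1–3.*

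*The smooth threefold can be chosen non-rigid exactly for the 38 lattices with $d=1$.*

Nineteen of these lattices are the $M_n^\perp$. The other 85 lie outside the earlier classifications. We do not claim that every individual threefold is new.

Section 3 attaches to $T$ a compact curve $C_T$, a K3 family over a dense open subset of it, and *exponents* $\alpha_c\in[0,1)$ for $c\in C_T$. The nonzero exponents are listed after the tables. Put $\mu=d-\sum\alpha_c$. We call the two lattices $U\oplus(2)$ and $U(2)\oplus(2)$ *special*.

**Theorem B.** *Let $T$ be in the tables. Then $C_T\cong\mathbb P^1$. Suppose $T$ is not special. Up to birational equivalence over $\mathbb P^1$, the Calabi–Yau fibrations of type $T$ are exactly the pull-backs along the nonconstant maps $g:\mathbb P^1\to C_T$ whose ramification indices $e_x$ satisfy*
$$\sum_{x\in\mathbb P^1}\bigl(e_x-1-\lfloor e_x\alpha_{g(x)}\rfloor\bigr)=(2-d)\deg g.\tag{1}$$
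*If $d=2$, there are finitely many such $g$ up to $\operatorname{Aut}\mathbb P^1$, and each pull-back has a smooth rigid Calabi–Yau model.*

*If $T$ is special, the Calabi–Yau fibrations are exactly the quadratic twists of pull-backs for which*
$$\mu\deg g+\sum_x\{e_x\alpha_{g(x)}+\sigma_x/2\}=2.$$
*Here $\{\cdot\}$ is the fractional part, and $\sigma_x$ is $1$ at the branch points of the twist and $0$ elsewhere.*

Existence comes from a uniform construction, which also works in lower rank.

**Theorem C.** *Let $Y\to\mathbb P^1$ be a lattice polarized K3 fibration of rank at least 16 on a smooth projective threefold. Then $Y$ is birational over $\mathbb P^1$ to a Calabi–Yau threefold if and only if $p_g(Y)=1$. In that case $Y$ is birational to a hypersurface of degree 84 in $\mathbb P(1,1,12,28,42)$.*

### The lattices

We describe $T$ by its quadratic form $q(v)=(v,v)/2$, and write $\det T=-2N$. Put
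$$\langle a\rangle=ax^2,\qquad\langle a,b,c\rangle=ax^2+by^2+cz^2,\qquad[a,b,c]=ay^2+byz+cz^2,$$
and let $H=[0,1,0]$ and $A=[1,1,1]$. Over $\mathbb Z_p$, let $B^+$ and $B^-$ be the split and nonsplit binary forms with unit discriminant. For $p=2$ these are $H$ and $A$.

Let $D,M$ be coprime, and suppose that the number $\Omega(D)$ of prime factors of $D$, counted with multiplicity, is even. Then $T(D,M)$ denotes the lattice with $N=DM$ for which $q_p$ has an orthogonal summand $B^-$ when $p\mid D$ and $B^+$ when $p\mid M$. Existence, and uniqueness in the range we need, are shown in Section 5. We have $T(1,n)=M_n^\perp$.

The columns of the tables are defined in Sections 3, 5 and 6. A star marks the anisotropic lattices, whose moduli curves have no cusps.

**Table 1. The 52 lattices $T(D,M)$.**

| $D,M$ | $m,\nu_2,\nu_3,r_0$ | $d$ | $D,M$ | $m,\nu_2,\nu_3,r_0$ | $d$ | $D,M$ | $m,\nu_2,\nu_3,r_0$ | $d$ |
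|---|---|---|---|---|---|---|---|---|
|1,1|1,1,1,–|1|1,23|24,0,0,6|2|16,1|8,0,2,2|1|
|1,2|3,1,0,–|1|4,1|2,0,2,–|1|21,1\*|12,4,0,4|2|
|1,3|4,0,1,–|1|4,3|8,0,2,2|1|22,1\*|10,2,4,2|2|
|1,4|6,0,0,–|1|4,5|12,0,0,4|1|24,1\*|8,0,2,4|1|
|1,5|6,2,0,2|1|4,7|16,0,4,2|2|25,1|20,0,2,2|2|
|1,6|12,0,0,2|1|4,9|24,0,0,4|2|26,1\*|12,0,0,6|1|
|1,7|8,0,2,2|1|4,11|24,0,0,6|2|34,1\*|16,0,4,4|2|
|1,8|12,0,0,2|1|6,1\*|2,2,2,2|1|35,1\*|24,0,0,8|2|
|1,9|12,0,0,2|1|6,5\*|12,4,0,4|2|36,1|12,0,0,4|1|
|1,10|18,2,0,2|2|6,7\*|16,0,4,4|2|38,1\*|18,2,0,6|2|
|1,11|12,0,0,4|1|6,11\*|24,0,0,8|2|39,1\*|24,0,0,8|2|
|1,12|24,0,0,2|2|9,1|6,2,0,2|1|40,1\*|16,0,4,4|2|
|1,13|14,2,2,2|2|9,2|18,2,0,2|2|54,1\*|18,2,0,6|2|
|1,14|24,0,0,4|2|10,1\*|4,0,4,2|1|56,1\*|24,0,0,8|2|
|1,15|24,0,0,4|2|10,3\*|16,0,4,4|2|60,1\*|16,0,4,4|2|
|1,16|24,0,0,2|2|14,1\*|6,2,0,4|1|84,1\*|24,0,0,8|2|
|1,17|18,2,0,4|2|15,1\*|8,0,2,4|1|90,1\*|24,0,0,8|2|
|1,19|20,0,2,4|2| | | | | | |

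**Table 2. Non-cyclic discriminant group with cyclic 2-part.** Here $\nu_2=0$.

| # | $q$ | $N$ | bad type | $D,M$ | $m$ | $\nu_3$ | $r_0$ | $d$ |
|---|---|---|---|---|---|---|---|---|
|1|$\langle1\rangle+3H$|9|$R_3^+$|1,1|4|1|0|1|
|2|$\langle2\rangle+3H$|18|$R_3^+$|1,2|12|0|2|1|
|3|$\langle5\rangle+3H$|45|$R_3^+$|1,5|24|0|4|2|
|4|$\langle-12\rangle+A$|36|$R_3^+$|4,1|8|2|0|2|
|5\*|$\langle6\rangle+[-1,1,5]$|126|$R_3^+$|14,1|24|0|8|2|
|6\*|$\langle-6\rangle+A$|18|$R_3^-$|2,1|4|4|0|2|
|7\*|$\langle2\rangle+3[1,1,-1]$|90|$R_3^-$|2,5|24|0|8|2|
|8\*|$\langle-1\rangle+3[1,1,2]$|63|$R_3^-$|7,1|24|0|8|2|
|9|$\langle1\rangle+5H$|25|$R_5^+$|1,1|12|0|2|1|
|10|$\langle20\rangle+[1,1,-1]$|100|$R_5^+$|4,1|24|0|4|2|
|11\*|$\langle30\rangle+[1,1,-1]$|150|$R_5^+$|6,1|24|0|8|2|
|12\*|$\langle10\rangle+[1,1,-1]$|50|$R_5^-$|2,1|12|0|6|1|
|13\*|$\langle15\rangle+[1,1,-1]$|75|$R_5^-$|3,1|24|0|8|2|
|14\*|$-x^2+xy+[5,7,7]$|98|$R_7^-$|2,1|24|0|8|2|
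|15|$\langle3\rangle+3H$|27|imprimitive|1,1|12|0|0|2|
|16|$\langle-1\rangle+3A$|27|$S$|1,1|12|0|4|1|
|17|$\langle-4\rangle+3A$|108|$S$|4,1|24|0|6|2|
|18\*|$-x^2+xy+[5,3,3]$|54|$S$|2,1|12|0|6|1|

**Table 3. Discriminant group with non-cyclic 2-part.** Here $\nu_3=0$.

| # | $q$ | $N$ | bad types | $D,M$ | $m$ | $\nu_2$ | $w$ | $r_0$ | $d$ |
|---|---|---|---|---|---|---|---|---|---|
|19|$\langle1\rangle+2H$|4|$R_2^+$|1,1|3|1|–|–|1|
|20|$\langle3\rangle+2H$|12|$R_2^+$|1,3|12|0|2|2|1|
|21|$\langle5\rangle+2H$|20|$R_2^+$|1,5|18|2|1|2|2|
|22|$\langle7\rangle+2H$|28|$R_2^+$|1,7|24|0|4|4|2|
|23|$\langle1,1,-9\rangle$|36|$R_2^+$|9,1|18|2|1|2|2|
|24\*|$\langle-1,3,5\rangle$|60|$R_2^+$|15,1|24|0|4|8|2|
|25|$\langle1\rangle+6H$|36|$R_2^+,R_3^+$|1,1|12|0|–|0|2|
|26\*|$\langle1,1,-3\rangle$|12|$R_2^-$|3,1|6|6|2|2|2|
|27\*|$\langle-1\rangle+[2,2,3]$|20|$R_2^-$|5,1|12|0|3|6|1|
|28\*|$\langle-1,3,3\rangle$|36|$R_2^-,R_3^-$|1,1|12|0|3|6|1|
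|29|$\langle1\rangle+4H$|16|$R_4$|1,1|6|0|–|0|1|
|30|$\langle3\rangle+4H$|48|$R_4$|1,3|24|0|2|2|2|
|31|$\langle2\rangle+2H$|8|imprimitive|1,1|6|0|–|0|1|
|32|$\langle-1,1,2\rangle$|8|$G_1^+$|1,1|6|2|2|2|1|
|33|$\langle-1,1,6\rangle$|24|$G_1^+$|1,3|24|0|2|4|2|
|34|$\langle-1,3,6\rangle$|72|$G_1^+,R_3^+$|1,1|24|0|2|4|2|
|35\*|$\langle-1,2,3\rangle$|24|$G_1^-$|3,1|12|4|2|4|2|
|36|$\langle1,1,-4\rangle$|16|$G_2^+$|1,1|6|2|–|0|2|
|37|$\langle-1,3,4\rangle$|48|$G_2^+$|1,3|24|0|4|4|2|
|38\*|$\langle-1\rangle+[3,2,7]$|80|$G_2^-$|5,1|24|0|4|8|2|
|39\*|$\langle-1,3,12\rangle$|144|$G_2^-,R_3^-$|1,1|24|0|4|8|2|
|40|$\langle1\rangle+8H$|64|$R_8^+$|1,1|12|0|–|0|2|
|41\*|$\langle-1\rangle+8A$|192|$R_8^-$|3,1|24|0|8|8|2|
|42|$\langle4\rangle+2H$|16|imprimitive|1,1|12|0|–|0|2|
|43|$\langle2\rangle+4H$|32|imprimitive|1,1|12|0|–|0|2|
|44|$\langle-1,1,4\rangle$|16|$(0,2)$|1,1|12|0|2|2|1|
|45|$\langle-1\rangle+[3,2,3]$|32|$(0,3)$|1,1|12|0|4|4|1|
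|46\*|$\langle-1,3,8\rangle$|96|$(0,3)$|3,1|24|0|4|8|2|
|47|$\langle-1,2,2\rangle$|16|$(1,1)$|1,1|12|0|2|2|1|
|48\*|$\langle-1,2,6\rangle$|48|$(1,1)$|3,1|24|0|4|8|2|
|49|$\langle-1,1,8\rangle$|32|$(0,3)$|1,1|24|0|2|4|2|
|50|$\langle-1,2,4\rangle$|32|$(1,2)$|1,1|24|0|2|4|2|
|51|$\langle-1,2,8\rangle$|64|$(1,3)$|1,1|24|0|4|4|2|
|52|$\langle-1,4,4\rangle$|64|$(2,2)$|1,1|24|0|4|4|2|

**The exponents.** For $N>4$, put $s=2$ if $r_0>0$ and $s=1$ otherwise. There are $\nu_2/s$ points with $\alpha=\frac12$ and $\nu_3/s$ points with $\alpha=\frac13$, and all other exponents vanish. For $N\le4$ the nonzero exponents are:

| $T(1,1)$ | $\langle1\rangle+2H$ | $T(1,2)$ | $T(1,3)$ | $T(1,4)$ | $T(4,1)$ |
|---|---|---|---|---|---|
|$\frac12,\frac13$|$\frac12$|$\frac34$|$\frac23$|$\frac12$|$\frac12,\frac13$|

For the mirror quartic lattice $T(1,2)$, condition (1) reads $\sum\lceil y_i/4\rceil=2$, where $(y_i)$ is the ramification profile over the point of order 4. This includes the profiles of [1]. It also allows two-part profiles containing a 3, and a single part 5, 6 or 7 (compare [2]).

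## 2. A minimal Weierstrass model

The equation below is classical for a single surface, from the work of Brieskorn and Looijenga on the $E_{12}$ singularity (see [13]). We need the analogue for families of the minimal Weierstrass model of an elliptic surface.

**Proposition 2.1.** *A lattice polarized K3 fibration of rank at least 16 over $\mathbb P^1$ has a projective birational model $\pi:W\to\mathbb P^1$ with Gorenstein canonical singularities and $\omega_W\cong\pi^*\mathcal O(k-2)$ for some integer $k$.*

*Proof.* **The equation.** The lattice $L^\perp$ has rank at most 6. By [7, 1.12.4 and 1.14.4], it embeds primitively in $U^2\oplus E_8$, and its primitive embedding in the K3 lattice is unique. Hence $L\cong U\oplus E_8\oplus L'$.

The geometric generic fibre therefore has an elliptic fibration with a section and a fibre of type $II^*$. These are defined over $K=\mathbb C(\mathbb P^1)$, because the Galois group acts trivially on $L$ and $\operatorname{Br}K=0$. Placing the $II^*$ fibre at $u=\infty$ gives
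$$y^2=x^3+P(u)x+Q(u),\qquad\deg P\le4,\quad\deg Q=7.$$
Since $\gcd(6,7)=1$, rescaling over $K$ makes $Q$ monic. Translating $u$ then gives
$$y^2=x^3+u^7+x\sum_{j=0}^4a_{28-6j}u^j+\sum_{j=0}^5a_{42-6j}u^j.\tag{2}$$
The $a_i\in K$ are not all zero, since the generic fibre is a K3 surface.

Rescaling $(u,x,y)$ by $(\lambda^6,\lambda^{14},\lambda^{21})$ multiplies $a_i$ by $\lambda^i$. We may therefore regard the $a_i$ as sections of $\mathcal O(ik)$, for some $k$, with
$$0\le\beta_p:=\min_i\frac{\operatorname{ord}_pa_i}{i}<1\qquad\text{for all }p\in\mathbb P^1.$$
Let $W$ be the resulting hypersurface of relative degree 42 in a $\mathbb P(1,6,14,21)$-bundle.

Along the divisor at infinity every fibre is quasi-smooth, with singularities $A_1,A_2,A_6$, and the family is locally trivial there. All fibres are normal, since $4P^3+27Q^2\not\equiv0$. So $W$ is normal and Gorenstein. Locally on the base, $\omega_{W/\mathbb P^1}$ is generated by $\omega=du\wedge dx/y$, which has weight $-1$. Hence $\omega_{W/\mathbb P^1}\cong\pi^*\mathcal O(k)$.

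**A surface (2) with constant coefficients $a\ne0$ is log canonical.** Over a point $u_0$ where $\operatorname{ord}P\le3$ or $\operatorname{ord}Q\le5$, its singularities are Du Val. If $\operatorname{ord}P\ge5$ and $\operatorname{ord}Q\ge7$, then $P=0$ and $Q=(u-u_0)^7$. As $Q$ has no $u^6$ term, this forces $a=0$.

In the remaining case, scaling $(u-u_0,x,y)$ with weights $(1,2,3)$ degenerates the germ to
$$y^2=x^3+b(u-u_0)^4x+c(u-u_0)^6,\qquad(b,c)\ne(0,0).$$
This is a simple elliptic singularity or a degenerate cusp, so it is semi-log canonical. Now use inversion of adjunction [9]: if a Cartier divisor $Z_0$ on a normal Gorenstein variety $Z$ is semi-log canonical, then $(Z,Z_0)$ is log canonical near $Z_0$. It follows that the original germ is log canonical.

**$W$ is canonical.** The generic fibre is Du Val, so it suffices to consider a divisor $E$ over $W$ lying above a point $p$. Let $\tau$ be a coordinate at $p$, put $\beta=\beta_p$, and choose $\ell\ge1$ with $\ell\beta\in\mathbb Z$. Set
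$$\tau=\theta^\ell,\qquad a_i'=\theta^{-i\ell\beta}a_i.$$
Then $a'$ is regular and $a'(0)\ne0$. The corresponding family $W'$ has log canonical central fibre, so $(W',W'_0)$ is log canonical near it.

Under the generically finite map $W'\dashrightarrow W$, the generator $\omega\wedge d\tau$ of $\omega_W$ pulls back to
$$\ell\,\theta^{\ell(1-\beta)}\,\omega'\wedge\frac{d\theta}{\theta}.$$
The form $\omega'\wedge d\theta/\theta$ has at most a simple pole along any divisor above $\theta=0$, and $\ell(1-\beta)\ge1$. So the pull-back has no pole along such a divisor. Under a finite extension of function fields, the quantity $1+\operatorname{ord}_E$ of a top form is multiplied by the ramification index. Hence $\operatorname{ord}_E(\omega\wedge d\tau)\ge0$. ∎

*Proof of Theorem C.* The condition $p_g=1$ is clearly necessary. Conversely, $p_g(Y)=h^0(\mathcal O(k-2))$, so $p_g=1$ gives $k=2$ and $K_W\sim0$.

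Take a projective crepant $\mathbb Q$-factorial terminal model $X\to W$ [10, 6.23 and 6.25]. We have $H^1(\mathcal O_X)=0$, because neither the base nor the general fibre has a nonzero holomorphic 1-form. So $X$ is Calabi–Yau. Each $a_i$ is a binary form of degree $2i$, so (2) has degree 84 in $\mathbb P(1,1,12,28,42)$. ∎

## 3. Reduction to a numerical condition

Let $T$ be any even lattice of signature $(2,1)$. Its period domain has two components, each a hyperbolic plane. They are complex conjugate and give the same numerical invariants. Fix one, $\mathbb H$; in Theorem B either choice is allowed.

Let $\widetilde\Gamma$ be the group of isometries of $T$ that preserve $\mathbb H$ and act trivially on $T^*/T$. Let $\Gamma^1$ be its subgroup of determinant one. Put $\Gamma=\widetilde\Gamma$ if $-1\notin\widetilde\Gamma$, and $\Gamma=\Gamma^1$ otherwise. The second case occurs exactly for the two special lattices (Section 6.3).

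The group $\Gamma$ acts faithfully on $\mathbb H$. Let $C_T$ be the compactification of $\Gamma\backslash\mathbb H$, and put $\mu=\operatorname{area}(\Gamma\backslash\mathbb H)/2\pi$. The tautological variation of Hodge structure descends to a variation $\mathbb V$ on a dense open subset of $C_T$.

**Lemma 3.1.** *Fibrations of type $T$ over $\mathbb P^1$ are determined birationally by their transcendental variations. The variations that occur are exactly $g^*\mathbb V\otimes\chi$, where $g:\mathbb P^1\to C_T$ is nonconstant and $\chi$ is a quadratic character, trivial unless $-1\in\widetilde\Gamma$.*

*Proof.* This is the usual Torelli argument; compare [3, Theorem 2.5]. Monodromy fixes $L$, so it acts on $T$ through $\widetilde\Gamma$. Hence the variation has the stated form.

Conversely, embed $T$ primitively in the K3 lattice, with complement $L$, and extend $\widetilde\Gamma$ by the identity on $L$. Choose a primitive $h\in L$ of positive square that is orthogonal to no $(-2)$-vector of $L$. The variation gives a map to the quotient stack of the period domain of $h^\perp$, and this map is algebraic by Borel's theorem. It generically lands in the moduli stack of polarized K3 surfaces [12, Chapter 6]. Pull back the universal family. Since the period map is open, a very general fibre has Néron–Severi lattice $L$. The same construction applied to $\mathbb V$ gives the family over $C_T$.

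Finally, an isomorphism of transcendental variations extends to $H^2$ at a very general point, by uniqueness of the embedding. After composing with a sign and an element of the Weyl group of $L$, it preserves ample cones. It still commutes with monodromy, so the Torelli theorem gives an isomorphism of generic fibres. ∎

For $c\in C_T$, let $\gamma_c$ generate the stabilizer in $\Gamma$ of a point or cusp above $c$. Let $o_c\le\infty$ be its order. Define
$$\alpha_c=\begin{cases}\{1/o_c\}&\text{if }\det\gamma_c=1,\\ \{1/o_c+1/2\}&\text{if }\det\gamma_c=-1,\end{cases}\qquad d=\mu+\sum_c\alpha_c.$$

**Lemma 3.2.** *Let $\pi:Y\to\mathbb P^1$ be a smooth projective model of the fibration with variation $g^*\mathbb V\otimes\chi$. Then*
$$k:=\deg\pi_*\omega_{Y/\mathbb P^1}=\mu\deg g+\sum_x\{e_x\alpha_{g(x)}+\sigma_x/2\}.\tag{3}$$

*Proof.* The tangent bundle of $\mathbb H$ is $\operatorname{Hom}(F^2,F^1/F^2)$. The bundle $F^1/F^2$ is spanned by the unit normal to the period plane, so it is the trivial bundle twisted by $\det$. Thus $F^2\cong\Omega^1_{\mathbb H}\otimes\det$ equivariantly, and the Hodge metric is a constant multiple of the hyperbolic metric.

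Let $t$ be a coordinate at $c$. On the punctured disc, $F^2$ has the section $dt/t$ or $t^{1/2}dt/t$, according to the sign of $\det\gamma_c$. The norm of $dt/t$ has order $|t|^{-1/o_c}$, or $\bigl|\log|t|\bigr|$ at a cusp.

A holomorphic top form on a Zariski open subset of $Y$ extends if and only if it is locally square integrable. So $\pi_*\omega_{Y/\mathbb P^1}$ consists of the sections of $F^2$ whose Hodge norm is locally square integrable. Up to a logarithm, a generator at $x$ therefore has norm of order $|\tau|^{-\beta_x}$, where $\tau$ is a coordinate at $x$ and $\beta_x=\{e_x\alpha_{g(x)}+\sigma_x/2\}$.

Take a nonzero rational quadratic differential $\phi$ on $C_T$. Up to logarithms, its norm at $c$ has order $|t|^{b_c}$, where $b_c=\operatorname{ord}_c\phi+2(1-1/o_c)$. By Gauss–Bonnet, $\sum b_c=2\mu$. As a section of $(\pi_*\omega_{Y/\mathbb P^1})^{\otimes2}$, the pull-back of $\phi$ has order $e_xb_{g(x)}+2\beta_x$ at $x$. Summing over $x$ gives (3). ∎

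By Theorem C, the fibration has a Calabi–Yau model exactly when $k=2$. If $C_T\cong\mathbb P^1$ and $\chi$ is trivial, then (3) and Riemann–Hurwitz give
$$k=2+(d-2)\deg g+\sum_x\bigl(e_x-1-\lfloor e_x\alpha_{g(x)}\rfloor\bigr).\tag{4}$$
This proves the two numerical criteria in Theorem B.

**Proposition 3.3.** *Suppose $-1\notin\widetilde\Gamma$. Then $T$ occurs on a Calabi–Yau threefold if and only if $C_T\cong\mathbb P^1$ and $d\le2$. These conditions are also sufficient when $-1\in\widetilde\Gamma$.*

*Proof.* A nonconstant $g$ forces $C_T\cong\mathbb P^1$. Every term of the sum in (4) is nonnegative, so $k=2$ forces $d\le2$.

Conversely, the identity map has $k=d$, so $d$ is a positive integer. If $d=2$, take the identity. If $d=1$, take a double cover branched at any two points with $\alpha=0$. ∎

## 4. Smooth models and rigidity

**Lemma 4.1.** *A fibration of type $T$ on a Calabi–Yau threefold $X_0$ extends to a fibration of type $T$ on every small deformation $X_t$. Let $g_t$ be its map to $C_T$. If $g_{t_j}\in g'\circ\operatorname{Aut}\mathbb P^1$ for a fixed $g'$ and a sequence $t_j\to0$, then $g_0\in g'\circ\operatorname{Aut}\mathbb P^1$.*

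*Proof.* Line bundles extend because $H^2(\mathcal O_{X_0})=0$. For a smooth fibre $F$, the sequence $0\to\mathcal O\to\mathcal O(F)\to\mathcal O_F\to0$ gives $H^1(\mathcal O(F))=0$. So the base-point-free pencil $|F|$ extends.

Since $X_0$ is $\mathbb Q$-factorial, restrictions of its line bundles span $L\otimes\mathbb Q$. Hence $L$ remains algebraic and monodromy invariant on the fibres of $X_t$. Over a small disc of regular values, the period maps take values in $\mathbb H$ and depend holomorphically on $t$. They are therefore nonconstant for small $t$. So $X_t$ has type $T$, and $g_t\to g_0$ on that disc.

Write $g_{t_j}=g'\circ\phi_j$. A subsequence of $(\phi_j)$ converges either in $\operatorname{PGL}_2(\mathbb C)$, or to a constant away from one point. The second case would make $g_0$ constant. ∎

By Namikawa and Steenbrink [8, Theorem 1.3], every $\mathbb Q$-factorial terminal Calabi–Yau threefold deforms to a smooth one. So Lemma 4.1 shows that conditions 1 and 2 of Theorem A are equivalent. Now assume $C_T\cong\mathbb P^1$.

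**The case $d=2$, with $T$ not special.** By (1), $g$ is branched only over points with $\alpha\ne0$. By (3), $\deg g\le2/\mu$. So there are finitely many $g$ up to $\operatorname{Aut}\mathbb P^1$. Applying Lemma 4.1 to a smoothing shows that each of them belongs to a smooth Calabi–Yau threefold.

Let $X$ be any smooth Calabi–Yau threefold of type $T$. Its small deformations lie in finitely many birational classes. The smallest rational Hodge substructure of $H^3$ containing $H^{3,0}$ is a birational invariant. So the period point takes countably many values on the deformation space, and is constant. Unobstructedness and local Torelli show that $X$ is rigid.

**The case $d=1$.** There are only countably many rigid smooth Calabi–Yau threefolds, and each has countably many K3 pencils. They account for countably many maps to $C_T$ up to $\operatorname{Aut}\mathbb P^1$. Choose a double cover $g_0$ as in Proposition 3.3 outside this set, and let $X_0$ be a Calabi–Yau model.

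If $X_0$ is smooth, it is non-rigid by the choice of $g_0$. Otherwise take a smoothing $X_t$. If its smooth fibres were rigid, the family and its pencil would be locally trivial over the punctured disc. The class of $g_t$ would then be constant, and Lemma 4.1 would contradict the choice of $g_0$. So $T$ occurs on a non-rigid smooth threefold.

It remains to find all $T$ with $C_T\cong\mathbb P^1$ and $d\le2$.

## 5. Arithmetic formulas

Rank 19 K3 surfaces are well known to be related to Shimura curves; see Elkies [14]. Here we need arbitrary quaternion orders, not only Eichler orders.

### 5.1 Degree and genus

Put $s=[\Gamma:\Gamma^1]$ and $m=6s\mu$. Let $\nu_2,\nu_3,\nu_\infty$ count the elliptic points of orders 2 and 3 and the cusps of $\Gamma^1$. By Section 5.2 there are no other elliptic points. A *root* is a vector $v$ with $q(v)=-1$. Let $r$ be the number of $\Gamma^1$-orbits of pairs $\pm v$ of roots.

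**Lemma 5.1.** *Suppose $N>4$. The nonzero exponents are $\nu_2/s$ copies of $\frac12$ and $\nu_3/s$ copies of $\frac13$. Moreover*
$$6sd=m+3\nu_2+2\nu_3,\tag{5}$$
$$C_T\cong\mathbb P^1\iff\nu_2+\nu_3+\nu_\infty+r>sd.\tag{6}$$

*Proof.* Let $\gamma\in\widetilde\Gamma$ have determinant $-1$ and fix a point or a cusp. Its eigenvalues are $-1,\zeta,\bar\zeta$ with $|\zeta|=1$, and $\zeta=-1$ in the case of a cusp. If $\zeta\ne1$, the inclusion $(1-\gamma)T^*\subset T$ gives
$$2N=[T^*:T]\le\det(1-\gamma)\le8.$$
So $\zeta=1$, and $\gamma$ is the reflection in a primitive negative vector $v$. Applying $1-\gamma$ to an $x\in T^*$ with $(x,v)=1$ gives $v/q(v)\in T$, so $v$ is a root. Conversely, reflections in roots lie in $\widetilde\Gamma=\Gamma$.

Thus the cover $C^1=\overline{\Gamma^1\backslash\mathbb H}\to C_T$ has exactly $r$ ramification points. Their stabilizers are generated by reflections, so they have $\alpha=0$ and are neither cusps nor elliptic points of $\Gamma^1$. This gives the exponents and (5). Gauss–Bonnet on $C^1$ and Riemann–Hurwitz then give
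$$s\,(2\operatorname{genus}(C_T)-2)=sd-\nu_2-\nu_3-\nu_\infty-r,$$
which proves (6). ∎

### 5.2 The Clifford order

Let $\mathcal O$ be the even Clifford algebra of $(T,q)$. It is an order of reduced discriminant $N$ in an indefinite quaternion algebra, which is ramified exactly where $q_p$ is anisotropic.

Over $\mathbb Z$ or $\mathbb Z_p$, this construction is a bijection from ternary forms up to scaling by units to quaternion orders up to isomorphism [6, Chapter 22]. Call the class of $q_p$ up to unit scaling its *type*. The type and $N$ determine $q_p$. Every collection of local types, almost all with unit half-discriminant and an even number of them anisotropic, comes from a unique genus of lattices $T$.

Hashimoto and Lee [5] proved that the discriminant kernel of an even ternary lattice is the group of even or odd Clifford elements of norm $\pm1$, modulo $\pm1$. Those preserving $\mathbb H$ are the even elements of norm $1$ and the odd elements of norm $-1$. In particular,
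$$\Gamma^1=\mathcal O^1/\{\pm1\}.$$

If $p$ divides $q$, there are no odd units over $\mathbb Z_p$. Otherwise the odd part is $v\mathcal O_p$ for any $v$ with $q(v)$ a unit. So $s=2$ implies the following for every $p$:

> $(F_p)$: $\ -1\in q(v)\operatorname{nrd}(\mathcal O_p^\times)$ for some $v\in T_p$.

Call $T$ **small** if $m\le12$, or if $m\le24$ and every $(F_p)$ holds. By (5), every $T$ with $N>4$ and $d\le2$ is small.

### 5.3 The area

Call $p$ *good* if the bilinear form modulo $p$ has rank at least 2, and *bad* otherwise. Put
$$n=\operatorname{ord}_pN,\qquad\iota_p=[\mathbb Z_p^\times:\operatorname{nrd}\mathcal O_p^\times].$$

At a good prime $p\mid N$ we have $q_p=\langle c\rangle+B^{\epsilon_p}$ and $\iota_p=1$. The ring $\mathcal O_p/\mathrm{rad}$ is $\mathbb F_p^2$ or $\mathbb F_{p^2}$, according as $\epsilon_p$ is $+$ or $-$. The form is anisotropic exactly when $\epsilon_p=-$ and $n$ is odd. Let $M$ and $D$ be the products of the $p^n$ over the good primes with signs $+$ and $-$ respectively. Condition $(F_p)$ holds at every good prime.

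At a bad prime, $\mathcal O_p/\mathrm{rad}=\mathbb F_p$. If $p$ is also odd, then $\iota_p=2$.

With $\varphi$ Euler's function and $\psi(M)=M\prod_{p\mid M}(1+1/p)$, we have
$$m=\varphi(D)\psi(M)\prod_{p\text{ bad}}m_p,\qquad m_p=\frac{p^{n-2}(p^2-1)}{\iota_p}.\tag{7}$$
For a maximal order $\mathcal O'$ this is Eichler's area formula [6, Chapter 39]. For $\mathcal O\subset\mathcal O'$, strong approximation gives
$$[\mathcal O'^1:\mathcal O^1]=\prod_p[\mathcal O_p'^\times:\mathcal O_p^\times]/\iota_p.$$
The local unit index is the additive index times the ratio of the densities of units. These densities are $(1-p^{-1})(1-p^{-2})$ for $M_2(\mathbb Z_p)$, and $(1-p^{-1})^2$, $1-p^{-2}$, $1-p^{-1}$ for the three residue rings above. This gives (7).

### 5.4 The bad types of a small lattice

For $f$ a power of $p$, let $R_f^\pm$ be the type of $\langle1\rangle+fB^\pm$.

**Odd $p$.** Diagonalization and $m_p\le24$ leave the following.

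* $R_p^\pm$ for $p=3,5,7$, with $m_p=4,12,24$. The type $R_p^\epsilon$ is anisotropic exactly when $\epsilon=-$. Comparing determinants shows that
$$(F_p)\iff\left(\frac{-N/p^2}{p}\right)=\epsilon.\tag{8}$$
* At $p=3$, the imprimitive type $\langle3\rangle+3H$, and the types $S$ of the forms $\langle a,3b,9c\rangle$ with $a,b,c$ units. These have $m_3=12$.

**The prime 2.** The form is either $\langle2^ja\rangle+2^kB^\pm$, with $a$ a unit and $k\ge1$, or diagonal with valuations not all equal.

In the first case the unit norms are generated by squares and $1+2^k\mathbb Z_2$. So $\iota_2=2^{k-1}$ and $m_2=3\cdot2^{j+k-1}$ for $k\le3$, while $m_2\ge48$ for $k\ge4$. When $(j,k)=(0,2)$ or $(1,1)$ the two signs give the same type, since
$$\langle1\rangle+4H\cong\langle5\rangle+4A,\qquad\langle1\rangle+H\cong\langle5\rangle+A.$$

In the second case, an imprimitive form has either $n=6$ and $\iota_2=2$, or $n\ge7$. It thus has $m_2\ge24$ and fails $(F_2)$, so it cannot occur.

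A primitive form in the second case is $\langle a,2^ib,2^jc\rangle$, with $a,b,c$ units, $0\le i\le j$ and $j\ge1$. We say it has *shape* $(i,j)$. Its order has norm form $\langle1,2^iab,2^jac,2^{i+j}bc\rangle$, and $m_2=3\cdot2^{i+j}/\iota_2$. Reducing the norm form modulo 8 gives:

* $\iota_2=1$ for the shapes $(0,1),(1,1),(1,2)$, and for $(0,j)$ with $ab\equiv3\pmod4$;
* $\iota_2=4$ if $i\ge3$;
* $\iota_2=2$ otherwise.

Each of the shapes $(0,1),(1,1),(1,2)$ is a single compartment in the sense of [11, Chapter 15, §7]. The canonical form given there shows that each has exactly two types, one isotropic and one anisotropic.

For $\langle1,b,2^jc\rangle$ with $j\ge2$, note that $x^2+by^2$ is isometric to its multiple by any unit it represents. So the type depends only on $c\bmod4$ if $b\equiv1\pmod4$, and is independent of $c$ otherwise. For $j=2$, adding the third basis vector to the second changes $b$ by $4$ modulo 8.

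The possibilities at 2 are therefore as follows.

| $m_2$ | types |
|---|---|
|3|$R_2^\pm$|
|6|$R_4$; $\ \langle2\rangle+2H$; $\ G_1^\pm:=\langle1,1,\mp2\rangle$; $\ G_2^\pm:=\langle1,1,\mp4\rangle$|
|12, isotropic|$R_8^+$; $\ \langle4\rangle+2H$; $\ \langle2\rangle+4H$; $\ \langle1,-1,4\rangle$; $\ \langle1,1,-8\rangle$; $\ \langle1,5,8\rangle$; $\ \langle1,2,-2\rangle$|
|12, anisotropic|$R_8^-$; $\ \langle4\rangle+2A$; $\ \langle2\rangle+4A$; $\ \langle1,1,8\rangle$; $\ \langle1,5,-8\rangle$; $\ \langle1,2,2\rangle$|
|24|shape $(0,3)$ with $ab\equiv3\ (4)$; shape $(0,4)$ with $ab\equiv1\ (4)$; shapes $(1,2),(1,3),(2,2)$|

In the first two rows, the anisotropic types are those with superscript $-$.

**Lemma 5.2.** *A small lattice is unique in its genus.*

*Proof.* By strong approximation [6, Chapter 28], the classes in the genus correspond to $\mathbb Q^\times\backslash\widehat{\mathbb Q}^\times/\Theta$, where $\Theta$ is the adelic group of spinor norms of $T$. It suffices to show that $\widehat{\mathbb Z}^\times\subset\pm\Theta$.

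If $q_p$ has a summand $p^kB^\pm$, then $\Theta_p$ contains all units. The other cases are type $S$ at 3 and the shapes $(i,j)$ at 2. These cannot occur together, since $12\cdot6>24$.

At 3, every unit is a square up to sign. At 2 it suffices to show that $5\in\Theta_2$. The norm form represents 5 except in shape $(1,3)$. There the reflections in the basis vector $e_2$ and in $e_2+e_3$ are integral, and their product has spinor norm 5. ∎

### 5.5 Elliptic points and roots

Let $T$ be small. Let $\mathcal S$ be the imaginary quadratic order of discriminant $\Delta$, with class number $h(\Delta)$. For each $p$, choose a set of optimal embeddings $\mathcal S_p\to\mathcal O_p$ that is stable under the normalizer of $\mathcal O_p$, taking all of them for almost all $p$. Suppose this set consists of $w_p$ orbits under $\mathcal O_p^\times$. Then the global embeddings lying in these sets have
$$h(\Delta)\prod_p\frac{w_p}{\iota_p}\tag{9}$$
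fixed points in $\Gamma^1\backslash\mathbb H$.

To see this, use Eichler's trace formula [6, Theorem 30.4.7], whose proof treats each collection of local orbits separately. It says that the numbers of embeddings modulo units, summed over the left orders of the right ideal classes of $\mathcal O$, total $h(\Delta)\prod w_p$. By Lemma 5.2 all these orders are isomorphic to $\mathcal O$. By strong approximation there are $\frac12[\mathcal O^\times:\mathcal O^1]\prod\iota_p$ ideal classes. So the number of embeddings modulo $\mathcal O^1$ is twice (9). Each fixed point comes from two of these, an embedding and its complex conjugate.

We compute the local orbits with the following lemma. Products are taken in the Clifford algebra.

**Lemma 5.3.** *Let $V$ be $T_p$ or the module of trace-zero elements of $\mathcal O_p$. Let $v,v'\in V$ have the same square, a unit.*

1. *If $v\equiv v'\pmod{2V}$, then $v$ is $\mathcal O_p^\times$-conjugate to $v'$ or $-v'$.*
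2. *$v$ is conjugate to $-v$ if and only if $v^\perp\subset V$ contains an element of unit square.*
3. *If $p=2$ is bad, conjugation preserves classes modulo $2V$.*

*Proof.* The squares of $(v+v')/2$ and $(v-v')/2$ add up to $v^2$. So one of these two elements is a unit, and it conjugates $v$ to $\pm v'$. When $V=T_p$, multiply it on the right by $v$ to make it even.

The units of $\mathcal O_p$ that anticommute with $v$ are the products $vu$ with $u\in v^\perp$ of unit square. This gives the second statement. The third holds because the Clifford algebra is commutative modulo 2 when 2 is bad. ∎

**Elliptic points.** Taking $\Delta=-4$ or $-3$ in (9) expresses $\nu_2$ or $\nu_3$ as a product of local factors over $p\mid N$.

* *Good $p$.* The factor is $1+\epsilon_p(\frac\Delta p)$, except that it is $0$ when $p\mid\Delta$ and $p^2\mid N$. Indeed, if $p\nmid\Delta$, classes of embeddings of the étale algebra $\mathcal S_p$ correspond to isomorphisms $\mathcal S/p\to\mathcal O_p/\mathrm{rad}$. If $p\mid\Delta$ and $n=1$, the factor is Eichler's classical value 1. If $p\mid\Delta$ and $n\ge2$, discriminants of elements of $\mathcal O_p$ are congruent to $\operatorname{disc}(B^{\epsilon_p})x^2$ modulo $4p^n$, which excludes $\Delta$.
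* *Bad $p$.* The factor is $0$ unless $p\mid\Delta$, since the residue ring is $\mathbb F_p$. Under $\mathcal O/\mathbb Z=\wedge^2T$, an embedding gives a plane of discriminant $\Delta$ in $T_p$. This plane splits off because $p$ is bad. So the factor is $0$ unless the type is $\langle1,1,c\rangle$ at 2 or $\langle3c\rangle+A$ at 3, for some $c\in\mathbb Z_p$.
* *The types $R_2^+,R_2^-,G_1^\pm,G_2^\pm$.* The factors for $\nu_2$ are $1,3,2,2$. These types are $\langle1,1,c\rangle$ with $c=-1,1,\mp2,\mp4$. Lemma 5.3, applied to the solutions of $x^2+cy^2+cz^2=1$, gives $w_2=1,3,2,4$, while $\iota_2=1,1,1,2$.
* *The types $R_3^+,R_3^-$.* The factors for $\nu_3$ are $1,2$. In the first case $\mathcal O_3^1$ is the norm-one group of an Eichler order of level 3. In the second it has index 2 in the norm-one group of the maximal order, so every elliptic point of order 3 splits in two.

**Roots.** Define $r_0=0$ if some $(F_p)$ fails. Otherwise put
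$$r_0=\begin{cases}h(-4N)&\text{if 2 is good and }N\not\equiv3\pmod4,\\ h(-4N)+h(-N)&\text{if }N\equiv3\pmod4,\\ h(-N)\,w/\iota_2&\text{if 2 is bad.}\end{cases}$$
Here $w$ counts the classes in $T/2T$ that contain a vector $v$ with $q(v)\equiv-1\pmod8$. A class is counted twice if $q$ takes only even values on $v^\perp$.

For example, take $\langle-1,3,5\rangle$. The classes are $(1,0,0)$, $(0,1,0)$ and $(1,1,1)$, and the last counts twice. So $w=4$ and $r_0=4h(-60)=8$.

The next lemma extends the classical fixed-point counts of Fricke and Ogg [15].

**Lemma 5.4.** *We have $r\ge r_0$, with equality if 2 is bad or $N\equiv2\pmod4$.*

*Proof.* If some $(F_p)$ fails there are no roots, so assume that all hold. Let $z$ be an odd central element of the rational Clifford algebra with $z^2=N$. A root $v$ gives an embedding $\sqrt{-N}\mapsto vz$. It is optimal for the even Clifford algebra of $v^\perp$, which has discriminant $-N$ if $(v,T)=2\mathbb Z$ and $-4N$ otherwise. We apply (9) to the embeddings that come from local roots.

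For odd $p$, local roots exist by $(F_p)$. By Lemma 5.3 they form one orbit if $p$ is good and two if $p$ is bad. So $w_p/\iota_p=1$.

If 2 is bad, every root has $(v,T_2)=2\mathbb Z_2$, and Lemma 5.3 gives $w_2=w$.

If 2 is good, the summand $B^\pm$ contains a root with $(v,T_2)=\mathbb Z_2$. If $N\equiv3\pmod4$, there is also a root with $(v,T_2)=2\mathbb Z_2$, because $q_2\cong\langle N\rangle+H\cong\langle5N\rangle+A$. If $N\equiv2\pmod4$, only the discriminant $-4N$ is possible. In that case the ramified maximal order $\mathbb Z_2[\sqrt{-N}]$ has just one class of embeddings in the hereditary order $\mathcal O_2$. ∎

## 6. The enumeration

### 6.1 The small lattices

**Proposition 6.1.** *The small lattices are those in Tables 1–3 and the following ten:*
$$T(33,1),\quad T(46,1),\quad T(14,3),\quad T(15,2),\quad\langle-9\rangle+A,\quad\langle-18\rangle+A,$$
$$\langle1,1,-7\rangle,\quad\langle1,1,-8\rangle,\quad\langle1,1,-12\rangle,\quad\langle-1,2,5\rangle.$$

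*Proof.* By Lemma 5.2 it suffices to list collections of local types. We use (7) and the fact that the number of anisotropic primes is even.

**Case 1: no bad prime.** We need coprime $D,M$ with $\Omega(D)$ even and $\varphi(D)\psi(M)\le24$. The possible values of $D$ are
$$1,4,6,9,10,14,15,16,21,22,24,25,26,33,34,35,36,38,39,40,46,54,56,60,84,90.$$
Also $\psi(M)\le24$ exactly for $M\le17$ and $M=19,23$. The resulting 56 pairs are those of Table 1 and the first four exceptions.

**Case 2: the prime 2 is good and an odd prime $p$ is bad.** This prime is unique, since $4\cdot12>24$. For $R_p^\epsilon$, parity gives $\epsilon=(-1)^{\Omega(D)}$.

* For $R_3^\epsilon$, we need $\varphi(D)\psi(M)\le6$ and $3\nmid DM$. So either $M=1$ and $D\in\{1,2,4,5,7,8,10,14\}$, or $(D,M)$ is one of $(1,2),(1,4),(1,5),(2,5)$. The pairs $(5,1),(8,1),(10,1),(1,4)$ have $m>12$ and fail (8). The others give rows 1–8.
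* For $R_5^\epsilon$, we have $M=1$ and $D\in\{1,2,3,4,6\}$. All satisfy (8), giving rows 9–13.
* For $R_7^\epsilon$, we have $M=1$ and $D\in\{1,2\}$. Only $D=2$ satisfies (8), giving row 14.
* The imprimitive type at 3 is isotropic and fails $(F_3)$. So $D=M=1$, giving row 15.
* For $q_3=\langle a,3b,9c\rangle$, we have $M=1$ and $D\in\{1,2,4\}$. Modulo 3 we have $-abc\equiv D$, and $q_3$ is anisotropic exactly when $ac\equiv1$. So $D$ and $a\bmod3$ determine the lattice. Condition $(F_3)$ means $a\equiv-1$, which gives rows 16–18. If $a\equiv1$, we need $D\in\{1,2\}$, which gives $\langle-9\rangle+A$ and $\langle-18\rangle+A$.

**Case 3: the prime 2 is bad.** Write $N=2^nN'$ with $N'$ odd. The odd primes contribute $m'=m/m_2\le8$. The possible odd parts, written as a pair $(D,M)$ or as a single bad type, are:

| $m'$ | 1 | 2 | 4 | 6 | 8 |
|---|---|---|---|---|---|
|$q_2$ isotropic|$(1,1)$| |$(1,3),\ R_3^+$|$(1,5),\ (9,1)$|$(1,7),\ (15,1)$|
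|$q_2$ anisotropic| |$(3,1)$|$(5,1),\ R_3^-$|$(7,1)$| |

By (8), $(F_3)$ holds for $R_3^+$ exactly when $n$ is odd, and for $R_3^-$ exactly when $n$ is even.

*Suppose $m_2=3$.* Condition $(F_2)$ holds, and all eleven odd parts give small lattices. These are rows 19–28 and $\langle1,1,-7\rangle$.

*Suppose $m_2=6$.* Then $m'\le4$. Condition $(F_2)$ always holds for $G_1^\pm$, and never holds for the imprimitive type. It holds for $R_4$ and $G_2^+$ exactly when $N'\equiv3\pmod4$, and for $G_2^-$ exactly when $N'\equiv1\pmod4$. We obtain rows 29–39, $\langle-1,2,5\rangle$ and $\langle1,1,-12\rangle$.

*Suppose $m_2=12$.* The seven isotropic types have $N'=1$ and are small. The six anisotropic types have $N'=3$ and $m=24$. Among these, $(F_2)$ fails exactly for the two imprimitive types and for the type $\langle1,1,8\rangle$, whose global lattice is $\langle1,1,-24\rangle$. We obtain rows 40–48 and $\langle1,1,-8\rangle$.

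*Suppose $m_2=24$.* Then $N'=1$, so $q_2=\langle a,2^ib,2^jc\rangle$ is isotropic and $abc\equiv-1\pmod8$. Condition $(F_2)$ is required.

* In shape $(0,3)$, isotropy forces $ab\equiv-1\pmod8$. This gives row 49.
* In shape $(0,4)$, isotropy forces $a\equiv b\equiv1\pmod4$, so $(F_2)$ fails.
* Shape $(1,2)$ has one isotropic type, giving row 50.
* In shapes $(1,3)$ and $(2,2)$, condition $(F_2)$ lets us take $a=-1$. Then $b\equiv c\pmod8$, and isotropy forces $b\equiv1\pmod4$. Both $y^2+4z^2$ and $y^2+z^2$ are isometric over $\mathbb Z_2$ to their multiples by 5. This gives rows 51 and 52. ∎

### 6.2 The ten exceptions do not occur

* For $T(33,1)$, $T(46,1)$ and $\langle1,1,-7\rangle$, the triples $(m,\nu_2,\nu_3)$ are $(20,4,2)$, $(22,2,4)$ and $(18,6,0)$. By (5), $sd=6$, so $d\ge3$.
* The lattices $\langle-9\rangle+A$, $\langle-18\rangle+A$, $\langle1,1,-8\rangle$ and $\langle1,1,-12\rangle$ have $m=12$ and fail $(F_3)$ or $(F_2)$, so $s=1$. Each has an elliptic point, coming from the summand $A$ or $x^2+y^2$. By (5), $d>2$.
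* The lattices $T(14,3)$, $T(15,2)$ and $\langle-1,2,5\rangle$ have $m=24$ and $\nu_2=\nu_3=\nu_\infty=0$. The equality cases of Lemma 5.4 give $r=h(-168)$, $h(-120)$ and $2h(-40)$ respectively. Each equals $4=sd$, so $C_T$ has genus one.

### 6.3 All tabulated lattices occur

**The case $N>4$.** The columns $m,\nu_2,\nu_3,w,r_0$ are the values of the formulas in Section 5. If $r_0>0$, there is a root, so $s=2$. In each row with $r_0=0$, some $(F_p)$ fails, so $s=1$. Formula (5) then gives the listed $d$, which is 1 or 2.

We check that $C_T$ is rational. Every starred row has $\nu_2+\nu_3+r_0=sd+2$, so (6) holds. Every unstarred row has $\nu_\infty\ge1$, so (6) holds whenever $\nu_2+\nu_3+r_0\ge sd$.

This leaves $T(1,12)$, $T(1,16)$ and rows 15, 25, 29, 30, 31, 40, 42, 43. Each is of the form $\langle a\rangle+fH$ with $f\mid24$ and $af\in\{4,6,8,9,12,16\}$. Its Clifford order is (see [5])
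$$\left\{\begin{pmatrix}x&y\\z&t\end{pmatrix}\in M_2(\mathbb Z):\ x\equiv t\ (\mathrm{mod}\ f),\quad z\equiv0\ (\mathrm{mod}\ af)\right\}.$$
Every unit modulo $f$ is its own inverse, so $\mathcal O^1=\Gamma_0(af)$. All these groups have genus zero.

**The case $N\le4$.** By (7) these lattices are small, so they are the six listed after the tables. The condition $-1\in\widetilde\Gamma$ means $2T^*\subset T$, which forces $N\le4$. It holds exactly for $T(1,1)$ and $\langle1\rangle+2H$, the two special lattices. For these, $\Gamma=\Gamma^1$ is the triangle group $(2,3,\infty)$ or $(2,\infty,\infty)$ respectively. This gives the stated exponents and $d=1$.

For $T(1,2),T(1,3),T(1,4),T(4,1)$, the group $\Gamma^1$ is the triangle group
$$(2,\infty,\infty),\quad(3,\infty,\infty),\quad(\infty,\infty,\infty),\quad(3,3,\infty)$$
respectively. Roots exist by Lemma 5.4, so $s=2$ and $\mu=\frac14,\frac13,\frac12,\frac16$. The covering involution of $C^1\cong\mathbb P^1$ fixes one vertex and exchanges the other two. At the fixed vertex, $\gamma_c$ has determinant $-1$ and order $4,6,\infty,\infty$ respectively. The other fixed point has $\alpha=0$. Again we obtain the stated exponents and $d=1$.

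By Proposition 3.3, the lattices that occur are exactly the 104 in the tables. Together with Sections 3 and 4, this proves Theorems A and B. ∎
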